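# Integrals of matrix coefficients over subgroups of p-adic groups: convergence, non-degeneracy and Ext-vanishing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurevich and Offen characterized, by inequalities on exponents, the admissible representations $\pi$ of a reductive $p$-adic group whose matrix coefficients are integrable over a symmetric subgroup $H$. We extend their criterion to all algebraic subgroups and all $L^s$-spaces. For every reductive $H$ we then prove that the same inequalities imply much more than convergence: the integral is a non-degenerate pairing on $H$-coinvariants, with an explicit inversion formula, and $\operatorname{Ext}^i_H(\pi,\mathbb C)=0$ for $i>0$. This proves the expected Ext-vanishing for all strongly tempered and all strongly discrete reductive pairs.

## 1. Introduction

Let $F$ be a finite extension of $\mathbb Q_p$, with integers $\mathfrak o$, uniformizer $\varpi$ and residue field of size $q$. Let $G$ be a connected reductive $F$-group and $H$ an algebraic $F$-subgroup, possibly disconnected. We use the same letter for a group and its $F$-points.

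Let $Z$ be the maximal split torus of $H\cap Z(G)$. As in [GO], representations are trivial on $Z$, and we work over $H/Z$. By Hilbert's Theorem 90 we may divide both groups by $Z$, so **we assume $Z=1$**.

An admissible complex representation $(\pi,V)$ of $G$ is *$H$-integrable* if
$$I(v,\tilde v)=\int_H\langle\pi(h)v,\tilde v\rangle\,dh$$
converges absolutely for all $v\in V$ and $\tilde v\in\tilde V$. Here $dh$ is a left Haar measure. For unimodular $H$, $I$ is a pairing between the coinvariant spaces $V_H$ and $\tilde V_H$. Gurevich and Offen ask when $I$ converges and when it is nonzero.

### 1.1. Previous results

**Convergence.** The main theorem of [GO] answers the first question for symmetric $H$, extending Casselman's square-integrability criterion [Cas]. Using the Cartan decomposition of a general reductive $H$ to test temperedness is also well known; see [BP2].

**Non-degeneracy.** The best results I know are the following.

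- For tempered representations of Gan–Gross–Prasad pairs, $I\ne0$ if and only if $\operatorname{Hom}_H(\pi,\mathbb C)\ne0$ (Waldspurger [W], Beuzart-Plessis [BP1]).
- For strongly tempered wavefront spherical varieties of split groups, Sakellaridis and Venkatesh [SV, Theorem 6.4.1] show that $I$ produces all invariant forms on discrete series. For representations induced from discrete series they obtain non-vanishing. See also [GO, Theorem 6.1].
- Zhang [Z, Theorem 1.4] shows that $I$ produces all invariant forms on discrete series when $H$ is symmetric and integration over $H$ is continuous on the whole Harish-Chandra Schwartz space.

**Higher Ext groups.** The conjectures of Prasad [P] and Wan [Wan] lead to the expectation, stated in [Y, §1.1], that $\operatorname{Ext}^{i}_H(\pi,\mathbb C)=0$ for $i>0$ in two situations:

- $\pi$ is tempered and the pair is *strongly tempered*, meaning that all irreducible tempered representations are $H$-integrable;
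- $\pi$ is a discrete series and the pair is *strongly discrete*, meaning that all discrete series are $H$-integrable.

This has been proved for particular families: the group case [M], Rankin–Selberg pairs [CS], triple products [CF], Gan–Gross–Prasad pairs [Ch], and $\mathrm{GL}_{2n}/\mathrm{GL}_n\times\mathrm{GL}_n$ and $\mathrm{GL}_n(E)/\mathrm{GL}_n(F)$ [Y].

### 1.2. New results

For an $F$-cocharacter $\lambda$ of $G$, put $a_\lambda=\lambda(\varpi)$. Let $P_\lambda$ be the associated parabolic subgroup, whose unipotent radical $U_\lambda$ is contracted by $a_\lambda$. Let $\operatorname{Exp}_\lambda(\pi)$ be the set of eigencharacters of $F^\times$, acting through $\lambda$ on the **unnormalized** Jacquet module $V_{U_\lambda}$.

Suppose $H$ is reductive. Fix a maximal split torus $S\subset H$ and a closed Weyl chamber $\mathfrak a^+$ of $H^\circ$ in $\mathfrak a=X_*(S)\otimes\mathbb R$. The kernels of the nonzero weights of $S$ on $\operatorname{Lie}G$ cut $\mathfrak a^+$ into relatively open cones. Since $Z=1$, these weights span $\mathfrak a^*$, so the closure of each cone is spanned by its one-dimensional faces. We write:

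- $\Sigma$ for the set of nonzero cones;
- $\Lambda\subset X_*(S)$ for the set of primitive generators of the one-dimensional cones;
- $\kappa_H(\lambda)$ for the sum of the positive weights of $\lambda$ on $\operatorname{Lie}H$, with multiplicity.

For $\tau\in\Sigma$ and any cocharacter $\lambda\in\tau$, put $U_\tau=U_\lambda$ and $Q_\tau=P_\lambda\cap H^\circ$. Let $L_\tau\supset S$ be the Levi factor of $Q_\tau$, and $\delta_\tau$ the modulus character of $Q_\tau$. Thus $\delta_\tau(\mu(t))=|t|^{\kappa_H(\mu)}$ for cocharacters $\mu\in\bar\tau$.

**Theorem A (convergence).** *Let $H$ be any algebraic subgroup. There is a finite set $R\subset X_*(G)\times\mathbb Z$ with the following property. For every admissible $\pi$ and every $0<s<\infty$, all matrix coefficients of $\pi$ lie in $L^s(H)$ if and only if*
$$|\chi(\varpi)|^s<q^{-\kappa}\qquad\text{for all }\chi\in\operatorname{Exp}_\lambda(\pi)\tag{1}$$
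*holds for every $(\lambda,\kappa)\in R$. If $H$ is reductive, one can take $R=\{(\lambda,\kappa_H(\lambda)):\lambda\in\Lambda\}$.*

The main theorem of [GO] is the case where $H$ is symmetric and $s=1$. In that case $\Lambda$ consists, up to scaling, of the cocharacters $w^{-1}y_\alpha$ of [GO, 3.5–3.6].

**Theorem B (inversion).** *Let $H$ be reductive. There are explicit functions $f_r\in C_c^\infty(G)$, and compact open subgroups $K_r$ forming a neighbourhood basis of $1$, such that for every $H$-integrable admissible $\pi$,*
$$\ell(v)=\int_H\ell\big(\pi(f_r)\pi(h)v\big)\,dh\qquad\big(\ell\in\operatorname{Hom}_H(\pi,\mathbb C),\ v\in V^{K_r}\big).\tag{2}$$
*Consequently $I:V_H\times\tilde V_H\to\mathbb C$ is non-degenerate. In particular, $I\neq0$ if and only if $\operatorname{Hom}_H(\pi,\mathbb C)\neq0$. If this space is finite dimensional, then*
$$\operatorname{Hom}_H(\pi,\mathbb C)=\{I(\cdot,\tilde v):\tilde v\in\tilde V\}.\tag{3}$$

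**Theorem C (Ext-vanishing).** *Let $H$ be reductive. For every smooth representation $(\pi,V)$ of $G$ and every $i\ge1$,*
$$\dim\operatorname{Ext}^i_H(V,\mathbb C)\le\sum_{\tau\in\Sigma}\dim\operatorname{Ext}^{\,i+\dim\tau-1}_{L_\tau}(V_{U_\tau},\delta_\tau).\tag{4}$$
*If $\pi$ is admissible and $|\cdot|^{\kappa_H(\lambda)}\notin\operatorname{Exp}_\lambda(\pi)$ for all $\lambda\in\Lambda$, then $\operatorname{Ext}^i_H(\pi,\mathbb C)=0$ for all $i\geq1$. By Theorem A, this applies to every $H$-integrable $\pi$.*

Ext groups are taken among smooth representations, and dimensions lie in $\mathbb N\cup\{\infty\}$.

For symmetric $H$ and $\pi$ of finite length, $\operatorname{Hom}_H(\pi,\mathbb C)$ is finite dimensional [D, Theorem 4.5]. So the theorems give the following.

**Corollary D.**

1. *Let $H$ be symmetric and $\pi$ of finite length. The Gurevich–Offen inequalities imply both (3) and $\operatorname{Ext}^{i}_H(\pi,\mathbb C)=0$ for $i>0$.*
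2. *The Ext-vanishing expectation of §1.1 holds for every reductive $H$.*

This covers, for example, all discrete series on all Galois pairs. It also covers all irreducible tempered representations on the spaces $\mathrm{GL}_n/\mathrm O_J$, $\mathrm U_J/\mathrm O_J$ and $\mathrm{Sp}_{2n}/\mathrm U_J$ of [GO, §5].

Theorems B and C are the main contribution. They do not assume that $G$ is split, that $H$ is spherical, or that $\pi$ is unitary. The reductive case of Theorem A is a direct extension of the argument of [GO]. We do not treat archimedean fields or Whittaker-induced models, which some of the works above include.

**Sources of the method.** We use the coefficient systems and sheaves of Schneider and Stuhler [SS], who also extended their sheaves to a compactified building by means of Jacquet modules. Alternating sums of idempotents over a building appear in [MS1] and [BKV], and geodesic contractions of coefficient systems in [BS]. The new step is to place the congruence subgroups of $G$ on the building of $H$ and to work up to its visual boundary. The general case of Theorem A uses Igusa's method of resolution of singularities.

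## 2. Convergence

### 2.1. Congruence subgroups

Let $\mathcal B$ be the extended Bruhat–Tits building of $G$. For $x\in\mathcal B$ and an integer $r\ge1$, let $K_x=K_{x,r}$ be the compact open subgroup $U_x^{(r)}$ of Schneider and Stuhler. We use two standard facts ([SS, I.2]; see also [MS2]).

**(K1)** We have $gK_xg^{-1}=K_{gx}$. The group $K_x$ depends only on the facet of $x$, and $K_x\subset K_y$ if $x$ lies in the closure of the facet of $y$. For fixed $x$, the groups $K_{x,r}$ decrease with $r$ and form a neighbourhood basis of $1$.

**(K2)** Let $A$ be a maximal split torus of $G$. Identify its apartment $\mathcal B_A$ with $X_*(A)\otimes\mathbb R$, so that $a_\lambda$ translates by $-\lambda$. For $x\in\mathcal B_A$ and any choice of positive roots,
$$K_x=\prod_{\alpha>0}K_{x,\alpha}\cdot K^0\cdot\prod_{\alpha<0}K_{x,\alpha}.$$
Each product runs over the nondivisible roots, in any order. The group $K^0$ centralizes $A$ and is independent of $x$. The group $K_{x,\alpha}$ is the intersection of $K_x$ with the root group of $\alpha$. It depends only on $\alpha(x)$, increases with $\alpha(x)$, and exhausts the root group as $\alpha(x)\to\infty$.

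Hence for $\lambda\in X_*(A)\otimes\mathbb R$ we can write
$$K_x=K_x^{>}K_x^{\le},\tag{5}$$
where $K_x^>$ is the product of the factors with $\langle\alpha,\lambda\rangle>0$, and $K_x^\le$ is the product of the others. We write $e_K$ for averaging over $K$, and $e_x=e_{K_x}$.

### 2.2. Two lemmas

In the rest of this section $\pi$ is admissible. Fix $x\in\mathcal B_A$ and put $K=K_{x,r}$. For $\lambda\in X_*(A)$, let $T_\lambda$ be the operator $e_K\pi(a_\lambda)$ on the finite-dimensional space $V^K$. The first lemma is classical [Cas, §4].

**Lemma 1.** (a) *If $\lambda,\mu$ lie in one closed Weyl chamber, then $T_\lambda T_\mu=T_{\lambda+\mu}$.*

(b) *$F^\times$ acts locally finitely on $V_{U_\lambda}$. As $r$ varies, the nonzero eigenvalues of $T_\lambda$ are exactly the numbers $\chi(\varpi)$ with $\chi\in\operatorname{Exp}_\lambda(\pi)$.*

*Proof.* By (K2), $a_\lambda Ka_\mu\subset Ka_{\lambda+\mu}K$. This gives (a).

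Let $j:V\to V_{U_\lambda}$ be the projection. In (5) we have $K^>\subset U_\lambda$ and $a_\lambda^{-1}K^\le a_\lambda\subset K$. Hence $jT_\lambda=a_\lambda j$ on $V^K$.

Any finite subset of $U_\lambda$ lies in $a_\lambda^{-n}Ka_\lambda^n$ for large $n$. So if $v\in V^K$ and $j(v)=0$, then $T_\lambda^nv=e_K\pi(a_\lambda^n)v=0$ for large $n$.

Thus the nonzero eigenvalues of $T_\lambda$ are the eigenvalues of $a_\lambda$ on $j(V^K)$. These finite-dimensional spaces are $\lambda(F^\times)$-stable and exhaust $V_{U_\lambda}$. ∎

**Lemma 2.** *Let $\lambda_1,\dots,\lambda_k\in X_*(A)$ lie in one closed Weyl chamber, let $\kappa_1,\dots,\kappa_k\in\mathbb Z$, and let $\Omega\subset G$ be compact. For $m\in\mathbb Z_{\ge0}^k$ put $a(m)=\prod_j a_{\lambda_j}^{m_j}$. Let $E_m\subset H$ be measurable sets with*
$$E_m\subset\Omega\,a(m)\,\Omega,\qquad\operatorname{vol}(E_m)\asymp q^{\sum_j m_j\kappa_j}.$$
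*If every $(\lambda_j,\kappa_j)$ satisfies (1), then all matrix coefficients lie in $L^s(\bigcup_mE_m)$. The converse holds if the $E_m$ are disjoint.*

*Proof.* Let $c$ be a matrix coefficient. Its two-sided translates by elements of $\Omega\cup\Omega^{-1}$ form a finite set $\{c_i\}$ of matrix coefficients. For $h\in E_m$,
$$|c(h)|\le\max_i|c_i(a(m))|,\qquad|c(a(m))|\le\max_i|c_i(h)|.$$
Take $r$ large. By Lemma 1(a), $|c_i(a(m))|\ll\prod_j\|T_{\lambda_j}^{m_j}\|$. Under (1), each series $\sum_nq^{n\kappa_j}\|T_{\lambda_j}^n\|^s$ converges, by Lemma 1(b) and the spectral radius formula. This proves the first assertion.

Conversely, let $\chi\in\operatorname{Exp}_{\lambda_j}(\pi)$. An eigenvector of $T_{\lambda_j}$ gives a coefficient $c$ with $c(a_{\lambda_j}^n)=\chi(\varpi)^n$ for $n\ge0$. The second inequality forces $\sum_nq^{n\kappa_j}|\chi(\varpi)|^{ns}<\infty$, which is (1). ∎

### 2.3. Proof of Theorem A

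**Reductive $H$.** Choose $A\supset S$. By the Cartan decomposition, for some compact open $\Omega\subset H$ the sets $\Omega a_\mu\Omega$ with $\mu\in X_*(S)\cap\mathfrak a^+$ cover $H$. For every nonempty compact open $\Omega\subset H$ one has $\operatorname{vol}(\Omega a_\mu\Omega)\asymp q^{\kappa_H(\mu)}$, and $\kappa_H$ is linear on $\mathfrak a^+$.

Each $\bar\tau$ lies in a closed Weyl chamber of $A$. Its lattice points are covered by finitely many translates of the monoid generated by $\Lambda\cap\bar\tau$. After enlarging $\Omega$, Lemma 2 therefore gives sufficiency.

For necessity, apply Lemma 2 to the disjoint sets $Ja_\lambda^mJ$, where $\lambda\in\Lambda$ and $J$ is a special maximal compact subgroup of $H^\circ$ adapted to $S$.

**General $H$.** Fix positive roots for $A$. Choose $F$-representations $\rho_i$ of $G$ with highest $A$-weights $\omega_i$ that form a basis of $X^*(A)\otimes\mathbb Q$. For instance, take a basis of $X^*(G)$ together with, for each standard maximal parabolic with radical $U$, the subrepresentation of $\bigwedge^{\dim U}\operatorname{Lie}G$ generated by $\bigwedge^{\dim U}\operatorname{Lie}U$.

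By the Cartan decomposition of $G$, there is a compact $\Omega$ such that each $g$ lies in $\Omega a_{\mu(g)}\Omega$ for some dominant $\mu(g)$. Then
$$\log_q\|\rho_i(g^{-1})\|=\langle\omega_i,\mu(g)\rangle+O(1).\tag{6}$$

By Hironaka's theorem, $H$ has a smooth projective compactification $\bar H$ over $F$, with simple normal crossings boundary, to which all the maps $h\mapsto[\rho_i(h^{-1})]\in\mathbb P(\operatorname{End}\rho_i)$ extend. For a boundary component $D$:

- let $-n_{i,D}$ be the least order along $D$ of an entry of $\rho_i(h^{-1})$;
- let $-1-k_D$ be the order along $D$ of a left-invariant volume form;
- define $\mu_D\in X_*(A)\otimes\mathbb Q$ by $\langle\omega_i,\mu_D\rangle=n_{i,D}$.

Let $b\geq1$ be a common denominator of the $\mu_D$, and put
$$R=\{(b\mu_D,bk_D):D(F)\ne\emptyset\}.$$

Consider a point of $\bar H(F)$ lying on exactly the components $D_1,\dots,D_k$. It has a coordinate neighbourhood $\mathfrak o^{\dim H}$ in which the boundary is the union of the $D_j=\{t_j=0\}$, and
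$$\|\rho_i(h^{-1})\|\asymp\prod_{j\le k}|t_j|^{-n_{i,D_j}},\qquad dh\asymp\prod_{j\le k}|t_j|^{-1-k_{D_j}}\,dt.$$
By (6), $\mu(h)=\sum_{j\le k}\operatorname{val}(t_j)\mu_{D_j}+O(1)$ on this chart. Letting one valuation tend to infinity shows that each $\mu_{D_j}$ is dominant.

The disjoint sets $E_m=\{bm_j\le\operatorname{val}(t_j)<b(m_j+1)\text{ for }j\le k\}$ now satisfy the hypotheses of Lemma 2 for the pairs $(b\mu_{D_j},bk_{D_j})$. Their union is the part of $H$ in the chart. Finitely many charts cover the compact space $\bar H(F)$, and every $D$ with an $F$-point occurs in one of them. The theorem follows. ∎

## 3. The building of $H$

For Theorems B and C we may assume that **$H$ is connected**. Indeed, write $H=\bigsqcup_{i=1}^n H^\circ h_i$. If $(f_r,K_r)$ satisfies (2) for $H^\circ$, then $(f_r/n,\ \bigcap_i h_i^{-1}K_rh_i)$ satisfies it for $H$. The other assertions of Theorem B will be deduced from (2) alone. Also, restriction embeds $\operatorname{Ext}^i_H(V,\mathbb C)$ in $\operatorname{Ext}^i_{H^\circ}(V,\mathbb C)$.

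Let $X$ be the extended building of $H$, and $X_S$ the apartment of $S$. By Landvogt's theorem [L, Theorem 2.2.1], there is an $H$-equivariant embedding $X\hookrightarrow\mathcal B$ that maps $X_S$ affinely into $\mathcal B_A$ for some maximal split torus $A\supset S$. By equivariance, its linear part is the inclusion $\mathfrak a\subset X_*(A)\otimes\mathbb R$.

A *cell* is a nonempty intersection of a facet of $X$ with a facet of $\mathcal B$. In each apartment of $X$, the cells are the relatively open faces of a locally finite hyperplane arrangement. They are bounded because the weights of $S$ on $\operatorname{Lie}G$ span $\mathfrak a^*$. So $X$ is a locally finite polytopal complex. The group $H$ permutes the cells with finitely many orbits and compact open stabilizers $H_\sigma$.

For $x$ in a cell $\sigma$, put $K_\sigma=K_x$ and $e_\sigma=e_x$. The $K_\sigma$ are open subgroups of $G$, and $K_{\sigma'}\subset K_\sigma$ if $\sigma'$ is a face of $\sigma$.

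Let $\bar X=X\sqcup\partial X$ be the visual compactification. We recall the following standard facts ([BH, II.8], [AB, Ch. 11], [T]).

- $\bar X$ is compact and metrizable, and $H$ acts continuously on it.
- Any $x\in X$ and $y\in\bar X$ are joined by a unique geodesic $[x,y]$, which lies in the closure of an apartment. The compact group $H_x$ is transitive on the apartments containing $x$.
- Let $\phi_x(y,t)$ be the point of $[x,y]$ at distance $\min(t,d(x,y))$ from $x$. Then $\phi_x:\bar X\times[0,\infty]\to\bar X$ is continuous. In particular, $\bar X$ is contractible.
- A unit vector $\lambda\in\mathfrak a$ defines a point $\xi_\lambda\in\partial X$ with stabilizer $P_\lambda\cap H$. Every boundary point is conjugate to a unique $\xi_\lambda$ with $\lambda\in\mathfrak a^+$.

Here $P_\lambda$ and $U_\lambda$ are defined for real $\lambda$ by the signs of the roots of $A$. We extend the family $K_y$ to the boundary by
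$$K_{h\xi_\lambda}=hU_\lambda h^{-1}.$$
This is well defined and independent of $r$. For a smooth representation $V$ of $G$ and $y\in\bar X$, let $j_y:V\to V_{K_y}$ be the projection to coinvariants. If $y\in X$, then $\ker j_y=\ker e_y$.

**Lemma 3.** *Let $x\in X$, $y\in\bar X$ and $z\in[x,y]\cap X$. Then $K_z\subset K_yK_x$. Consequently $j_ye_ze_x=j_ye_x$, and $e_ye_ze_x=e_ye_x$ if $y\in X$.*

*Proof.* After translating by $H$, we may assume that the geodesic lies in $\bar X_S$. Let $\lambda$ be its direction, and write $K_z=K_z^>K_z^\le$ as in (5). By (K2), $K_z^>\subset K_y$ and $K_z^\le\subset K_x$. So $j_y\pi(k)e_x=j_ye_x$ for all $k\in K_z$. Now average over $k$. ∎

## 4. Proof of Theorem B

View $e_\sigma$ as an element of $C_c^\infty(G)$. Fix a point $o$ in a top-dimensional cell $\gamma_0$, and a set $\mathcal S$ of representatives for the $H$-orbits of cells. Define
$$K_r=K_{o,r},\qquad f_r=\sum_{\sigma\in\mathcal S}\frac{(-1)^{\dim\sigma}}{\operatorname{vol}(H_\sigma)}\,e_\sigma .$$

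**Step 1: grouping the cells.** Let $\sigma$ be a cell and $y\in\sigma$. Moving slightly from $y$ towards $o$, we enter a top-dimensional cell $\gamma(\sigma)$, which has $\sigma$ as a face. (We put $\gamma(\gamma_0)=\gamma_0$.)

This cell does not depend on $y$. Indeed, in an apartment containing $\sigma$ and $o$, it lies on the side of $o$ of every hyperplane containing $\sigma$, and on the side of $\sigma$ of every other hyperplane. Lemma 3 and the inclusion $K_\sigma\subset K_{\gamma(\sigma)}$ give
$$e_\sigma e_o=e_\sigma e_{\gamma(\sigma)}e_o=e_{\gamma(\sigma)}e_o.\tag{7}$$

**Step 2: cancellation.** We claim that for every top-dimensional cell $\gamma$,
$$\sum_{\sigma:\ \gamma(\sigma)=\gamma}(-1)^{\dim\sigma}=\begin{cases}1&\gamma=\gamma_0,\\0&\gamma\ne\gamma_0.\end{cases}\tag{8}$$

Work in an apartment containing $\gamma$ and $o$. Let $B$ be the union of those closed codimension-one faces of the polytope $\bar\gamma$ whose hyperplanes separate $\gamma$ from $o$. Since $o$ lies on no hyperplane, the cells in (8) are exactly the cells of $\bar\gamma$ not contained in $B$. So the sum is $1$ minus the Euler characteristic of $B$.

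If $\gamma=\gamma_0$, then $B$ is empty. Otherwise $o\notin\bar\gamma$, and every ray from $o$ that meets $\bar\gamma$ meets $B$ exactly once, at its first point in $\bar\gamma$. Projection from $o$ onto a hyperplane strictly separating $o$ from $\bar\gamma$ is then a homeomorphism of $B$ onto a nonempty compact convex set. So $B$ has Euler characteristic $1$. This proves (8).

**Step 3: unfolding.** Let $v\in V^{K_r}$ and $\ell\in\operatorname{Hom}_H(\pi,\mathbb C)$. By (7) and (8),
$$\sum_\gamma\ \sum_{\sigma:\ \gamma(\sigma)=\gamma}(-1)^{\dim\sigma}\ell(e_\sigma v)=\ell(v).\tag{9}$$
The form $\ell\circ e_\sigma$ is $K_\sigma$-invariant, so it belongs to $\tilde V$. By the $H$-invariance of $\ell$,
$$\ell(e_{h\sigma}v)=\langle\pi(h^{-1})v,\ \ell\circ e_\sigma\rangle.$$
Since $H$ is unimodular and $\pi$ is $H$-integrable, it follows that
$$\sum_{\sigma'\in H\sigma}\ell(e_{\sigma'}v)=\frac1{\operatorname{vol}(H_\sigma)}\int_H\ell\big(e_\sigma\pi(h)v\big)\,dh,$$
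with absolute convergence on both sides. There are finitely many orbits, so the series over all cells in (9) converges absolutely. Regrouping it by orbits gives (2).

**Step 4: consequences.** Formula (2) says that $\ell=I(\cdot,\ell\circ\pi(f_r))$ on $V^{K_r}$. Suppose $v$ has nonzero image in $V_H$. Choose $\ell$ with $\ell(v)\ne0$ and $r$ with $v\in V^{K_r}$. Then $I(v,\ell\circ\pi(f_r))\ne0$.

The same argument applies to $\tilde\pi$, which is $H$-integrable and has contragredient $\pi$. So $I$ is non-degenerate.

If $V_H$ is finite dimensional, then $V^{K_r}\to V_H$ is onto for large $r$. For such $r$ we have $\ell=I(\cdot,\ell\circ\pi(f_r))$ on all of $V$, which proves (3). ∎

## 5. Proof of Theorem C

Now $V$ is any smooth representation of $G$. We will show that the higher $H$-homology of $V$ injects into the homology of a complex attached to $\partial X$.

### 5.1. A sheaf on $\bar X$

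**Lemma 4.** *For $v\in V$, the set $\{y\in\bar X:j_yv=0\}$ is open.*

*Proof.* Suppose $y_n\to y$, with $j_yv=0$ and $j_{y_n}v\ne0$. Fix $x\in X_S$ and write $y_n=k_nz_n$ with $k_n\in H_x$ and $z_n\in\bar X_S$. Pass to a subsequence with $k_n\to k$ and $z_n\to z$. For large $n$ we have $\pi(k_n^{-1})v=\pi(k^{-1})v=:w$. So $j_zw=0$ and $j_{z_n}w\ne0$.

Write $w$ as a finite sum $\sum_i(\pi(u_i)w_i-w_i)$ with $u_i\in K_z$. To reach a contradiction it suffices to show that each $u_i$ lies in $K_{z_n}$ for large $n$.

If $z\in X$, this follows from (K1). Let $z=\xi_\lambda$, and let $\alpha$ be a root with $\langle\alpha,\lambda\rangle>0$. Along the $z_n$ in $X_S$ we have $\alpha(z_n)\to\infty$. For the $z_n$ at infinity, $K_{z_n}$ eventually contains the whole root group of $\alpha$. These root groups generate $K_z$, so (K2) gives the claim. ∎

By Lemma 4, the spaces $\ker j_y$ are the stalks of a subsheaf of the constant sheaf $V$ on $\bar X$. Let $\mathcal F=\mathcal F^r$ be the quotient. It is $H$-equivariant, with stalks $V_{K_y}$.

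For a sheaf $\mathcal G$ and a locally closed $Y\subset\bar X$, write $\mathcal G_Y$ for the restriction to $Y$ extended by zero. Then $H^*(\bar X,\mathcal G_Y)=H_c^*(Y,\mathcal G)$. The sheaf $\mathcal J=\mathcal F_{\partial X}$ does not depend on $r$.

### 5.2. Homological conventions

Let $C_\bullet$ be the oriented cellular chain complex of $X$ over $\mathbb C$, with $C_n$ in cohomological degree $-n$. Let $W$ be a smooth $H$-module. Each $C_n\otimes W$ is a sum of modules compactly induced from compact open subgroups. As $X$ is contractible, $C_\bullet\otimes W$ is a finite projective resolution of $W$.

For a complex $M$ of smooth $H$-modules, put
$$\mathbb H_i(M)=H^{-i}\big((C_\bullet\otimes M)_H\big).$$
These functors respect quasi-isomorphisms, commute with filtered colimits, and turn short exact sequences into long exact sequences. If the only cohomology of $M$ is $W$, in degree $n$, then
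$$\mathbb H_i(M)=H_{i+n}(H,W).\tag{10}$$
Also $H_i(H,W)^*=\operatorname{Ext}^i_H(W,\mathbb C)$.

We need to compute sheaf cohomology by complexes of *smooth* modules. Let $\mathcal C$ be the algebra of continuous functions on $\bar X$ that are invariant under some open subgroup of $H$. It contains a partition of unity subordinate to any finite open cover: average a continuous partition of unity over a sufficiently small compact open subgroup.

View $\mathcal C^{\otimes(n+1)}$ as functions on $\bar X^{n+1}$. Let $\mathcal E^n$ be the sheaf associated with the presheaf $U\mapsto\mathcal C^{\otimes(n+1)}|_{U^{n+1}}$. With the Alexander–Spanier differential, $\mathcal E^\bullet$ is a resolution of $\mathbb C$, because $f\mapsto f(y,\,\cdot\,)$ contracts the augmented stalk at $y$. Multiplication by $\mathcal C$ in the first variable shows that $\mathcal E^n\otimes\mathcal G$ is fine for every sheaf $\mathcal G$ of complex vector spaces. Therefore
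$$\Gamma^\bullet(\mathcal G):=\Gamma(\bar X,\mathcal E^\bullet\otimes\mathcal G)$$
computes $H^*(\bar X,\mathcal G)$ and is exact in $\mathcal G$. Since $\bar X$ is compact, $\Gamma^\bullet$ commutes with filtered colimits and direct sums. For a bounded complex of sheaves we take the total complex.

By partitions of unity, $\Gamma^n(\mathbb C)$ is a quotient of $\mathcal C^{\otimes(n+1)}$, so it is smooth. Hence $\Gamma^n(W)=\Gamma^n(\mathbb C)\otimes W$ is smooth for the constant sheaf on a smooth module $W$. By exactness, the same holds for all equivariant subquotients of such sheaves. Every equivariant sheaf below is of this kind.

### 5.3. Injection into the boundary

**Proposition 5.** *The natural map $H_i(H,V)\to\mathbb H_i(\Gamma^\bullet(\mathcal J))$ is injective for $i\geq1$ and bijective for $i\ge2$.*

*Proof.* Fix $r$. For a cell $\sigma$, let $\mathcal F[\sigma]\subset\mathcal F$ be the image of the constant sheaf $V^{K_\sigma}$ on $\bar X$. Define $H$-equivariant subcomplexes by
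$$C_n^r=\bigoplus_{\dim\sigma=n}\mathbb C\sigma\otimes V^{K_\sigma}\ \subset\ C_n\otimes V,\qquad\mathcal K_n^r=\bigoplus_{\dim\sigma=n}\mathbb C\sigma\otimes\mathcal F[\sigma]\ \subset\ C_n\otimes\mathcal F.$$

**Step 1: $C^r\to\Gamma^\bullet(\mathcal K^r)$ is a quasi-isomorphism.**

It suffices to show that $V^{K_\sigma}\to\Gamma^\bullet(\mathcal F[\sigma])$ is one for each $\sigma$. Let $\mathcal N$ be the kernel of the sheaf map $V^{K_\sigma}\to\mathcal F[\sigma]$. Since $\bar X$ is contractible, we must show that $H^*(\bar X,\mathcal N)=0$.

The stalks are $\mathcal N_y=V^{K_\sigma}\cap\ker j_y$. Fix $x\in\sigma$. Then $\mathcal N_x=0$, and Lemma 3 gives $\mathcal N_z\subset\mathcal N_y$ for $z\in[x,y]$.

Let $\mathrm{pr}:\bar X\times[0,\infty]\to\bar X$ be the projection. We have just shown that $\phi_x^{-1}\mathcal N\subset\mathrm{pr}^{-1}\mathcal N$, as subsheaves of a constant sheaf. Pullback by $\phi_x$, followed by this inclusion, gives a map
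$$\theta:H^*(\bar X,\mathcal N)\to H^*(\bar X\times[0,\infty],\mathrm{pr}^{-1}\mathcal N).$$
By the Vietoris–Begle theorem, $\mathrm{pr}^*$ is an isomorphism. So the restriction $\mathrm{res}_t$ to $\bar X\times\{t\}$ is independent of $t$. But $\mathrm{res}_\infty\theta$ is the identity, and $\mathrm{res}_0\theta=0$ because $\mathcal N_x=0$. Hence $H^*(\bar X,\mathcal N)=0$.

**Step 2: the augmentation $\mathcal K^r\to\mathcal F$ is a quasi-isomorphism over $X$.**

Fix $y\in X$, and put $W_z=j_y(V^{K_z})$ for $z\in X$. This depends only on the cell of $z$. The augmented stalk at $y$ is
$$\cdots\to\bigoplus_{\dim\sigma=1}\mathbb C\sigma\otimes W_\sigma\to\bigoplus_{\dim\sigma=0}\mathbb C\sigma\otimes W_\sigma\to V_{K_y}\to0.\tag{11}$$
The spaces $W_\sigma$ grow on passing to faces. By Lemma 3, $W_x\subset W_z$ for $z\in[x,y]$. Hence
$$X[\sigma]=\{z\in X:W_z\supset W_\sigma\}$$
is a subcomplex that contains $\sigma$ and is star-shaped about $y$. In particular it is contractible. If $\sigma'$ is a face of $\sigma$, then $X[\sigma']\subset X[\sigma]$.

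Choose a vertex $y_0$ of the cell containing $y$. Then $W_{y_0}=V_{K_y}$, so $y_0$ lies in every $X[\sigma]$.

We construct a contracting homotopy $\eta$ of the augmented complex $C_\bullet\to\mathbb C$, with $\eta(\sigma)$ supported on $X[\sigma]$. Put $\eta(1)=y_0$. Inductively, $\sigma-\eta(\partial\sigma)$ is a reduced cycle in $X[\sigma]$. Let $\eta(\sigma)$ be a chain in $X[\sigma]$ that it bounds.

By the definition of $X[\sigma]$, the map $\eta\otimes1$ preserves (11). So (11) is exact.

**Step 3: $\mathbb H_i(\Gamma^\bullet(\mathcal K^r_X))=0$ for $i\ge1$.**

By Step 2 we may replace $\mathcal K^r_X$ by $\mathcal F_X$. This sheaf has a finite filtration with quotients $\mathcal F_{X_n}$, where $X_n$ is the union of the open $n$-cells.

Since $\mathcal F$ is constant on each cell, $H_c^*(X_n,\mathcal F)$ is concentrated in degree $n$. There it is a sum of modules compactly induced from the groups $H_\sigma$, so it is projective. By (10), it contributes nothing to $\mathbb H_i$ when $i\ge1$.

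**Step 4: passage to the limit.**

Apply Steps 1 and 3 to the exact sequence $0\to\mathcal K^r_X\to\mathcal K^r\to\mathcal K^r_{\partial X}\to0$. We find that
$$\mathbb H_i(C^r)\to\mathbb H_i\big(\Gamma^\bullet(\mathcal K^r_{\partial X})\big)$$
is injective for $i\ge1$ and bijective for $i\ge2$.

The complexes $C^r$ increase with $r$, with union $C_\bullet\otimes V$. The complex $\mathcal K^r_{\partial X}$ is the image of the constant complex $C^r$ in $C_\bullet\otimes\mathcal J$. So these complexes also increase, compatibly with the maps above, and their union is $C_\bullet\otimes\mathcal J$.

Take the direct limit over $r$. The augmentations $C_\bullet\otimes V\to V$ and $C_\bullet\otimes\mathcal J\to\mathcal J$ are quasi-isomorphisms, so the proposition follows. ∎

### 5.4. The boundary strata

For $\tau\in\Sigma$, let $\tau_1$ be the set of unit vectors in $\tau$. It is an open cell of dimension $\dim\tau-1$. Put $Y_\tau=\{h\xi_\lambda:h\in H,\ \lambda\in\tau_1\}$. These sets partition $\partial X$.

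Let $Q_0$ be the minimal parabolic of $H$ defined by $\mathfrak a^+$. The map $(h,\lambda)\mapsto h\xi_\lambda$, from $H/Q_0\times\{\lambda\in\mathfrak a^+:|\lambda|=1\}$ onto $\partial X$, is a continuous map of compact Hausdorff spaces, hence closed. It follows that $Y_\tau\cong H/Q_\tau\times\tau_1$, and that the closure of $Y_\tau$ is the union of the strata of the nonzero faces of $\tau$. Thus $\mathcal J$ has a finite equivariant filtration with quotients $\mathcal J_{Y_\tau}$.

On $Y_\tau$, the sheaf $\mathcal J$ is pulled back from the sheaf on the profinite space $H/Q_\tau$ whose stalk at $hQ_\tau$ is $V_{hU_\tau h^{-1}}$. The sections of that sheaf form the unnormalized smooth induction $\operatorname{Ind}_{Q_\tau}^HV_{U_\tau}$. So $H_c^*(Y_\tau,\mathcal J)$ is this module, placed in degree $\dim\tau-1$.

The unipotent radical of $Q_\tau$ lies in $U_\tau$, so it acts trivially on $V_{U_\tau}$. By (10) and Frobenius reciprocity for Ext (see [Y, Lemma 2.2]),
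$$\mathbb H_i\big(\Gamma^\bullet(\mathcal J_{Y_\tau})\big)^*=\operatorname{Ext}_H^{i+\dim\tau-1}\big(\operatorname{Ind}_{Q_\tau}^HV_{U_\tau},\mathbb C\big)=\operatorname{Ext}_{L_\tau}^{i+\dim\tau-1}(V_{U_\tau},\delta_\tau).$$
Together with Proposition 5, this proves (4).

Finally, assume that $\pi$ is admissible and satisfies the exponent condition of Theorem C. Given $\tau\in\Sigma$, choose $\lambda\in\Lambda\cap\bar\tau$. Then $\lambda(F^\times)$ is central in $L_\tau$, and $U_\lambda\subset U_\tau$. So $V_{U_\tau}$ is a quotient of $V_{U_\lambda}$. By Lemma 1(b), it is a direct sum of $L_\tau$-stable generalized eigenspaces $W_\chi$ with $\chi\in\operatorname{Exp}_\lambda(\pi)$.

For each such $\chi$, choose $t\in F^\times$ with $\chi(t)\ne|t|^{\kappa_H(\lambda)}$. The central operator $\lambda(t)-|t|^{\kappa_H(\lambda)}$ is invertible on $W_\chi$ and zero on $\delta_\tau$. Hence $\operatorname{Ext}^*_{L_\tau}(W_\chi,\delta_\tau)=0$, and the right side of (4) vanishes. ∎

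## 6. The hypotheses are needed

1. **Theorem B fails for non-reductive $H$.** Let $G=\mathrm{PGL}_2$, let $H$ be the upper unipotent subgroup, and let $\pi$ be the Steinberg representation. Its coefficients are $O(|x|^{-2})$ on $H\cong F$, so $\pi$ is $H$-integrable. The diagonal torus acts on the lines $V_H$ and $\tilde V_H$ by the modulus character $\delta$. Thus $I(av,a\tilde v)=\delta(a)^2I(v,\tilde v)$, whereas a change of variables gives $\delta(a)I(v,\tilde v)$. So $I=0$, although $V_H\ne0$.

2. **Equality (3) needs finite multiplicity.** For irreducible $\pi$, the space $\tilde V$ has countable dimension, while the dual of an infinite-dimensional $V_H$ does not.

3. **The exponent condition in Theorem C cannot be dropped.** For $G=H=\mathrm{SL}_2$ and the Steinberg representation, the excluded exponent occurs, and both sides of (4) equal $1$ when $i=1$.
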